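# A short proof of the Callegaro–Salvetti theorems on the family of hyperelliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Callegaro and Salvetti computed, for odd $n$, the homology of the braid group $B_n$ with coefficients in the first homology of the hyperelliptic curve. They also determined its stable behaviour. We give short proofs of both theorems. The full twist acts by $-1$, so the homology is killed by $2$. Modulo $2$, the coefficients are a summand of the permutation module, and this gives the ranks. Stability follows by counting the branch points on a ray. The only computation we quote is the classical homology of braid groups with constant field coefficients.

## 1. Introduction

Let $\Sigma_n$ be the double cover of an open disc branched at $n$ points. The braid group $B_n$ acts on $V_n=H_1(\Sigma_n;\mathbb Z)$ by the monodromy of the family $y^2=(z-x_1)\cdots(z-x_n)$. Put
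$$T_i(n)=H_i(B_n;V_n).$$
Adding a branch point gives a stabilization map $T_i(n)\to T_i(n+1)$. We prove the two main theorems of [CS], numbered 1.1 and 1.2 there.

**Theorem A.** *Let $n$ be odd. Then $2\,T_i(n)=0$, and $\dim_{\mathbb F_2}T_i(n)$ is the coefficient of $q^it^n$ in*
$$\frac{qt^3}{1-q^2t^2}\prod_{j\ge0}\frac1{1-q^{2^j-1}t^{2^j}}.$$
*Thus the part of this series that is odd in $t$ is the Poincaré series of $\bigoplus_{n\text{ odd}}T_*(n)$.*

**Theorem B.**

1. *The map $T_i(n)\to T_i(n+1)$ is surjective for $i\le \frac n2-1$ and bijective for $i<\frac n2-1$.*
2. *Let $n$ be even. Then $T_i(n)$ is finite if $n>i+2$. For an odd prime $p$, it has no $p$-torsion if $n>\frac{pi}{p-1}+2$. In particular, it is a finite $2$-group if $n>\frac{3i}2+2$.*
3. *The stable groups are $\mathbb F_2$-vector spaces, with Poincaré series*
$$\frac q{1-q^2}\prod_{j\ge1}\frac1{1-q^{2^j-1}}.$$

In [CS], the hypotheses in (2) have the slightly more restrictive form $n\ge\cdots+3$. The last conclusion of (2) is worded there as "only 2-torsion". As here, it is deduced from the absence of odd torsion and of a free part.

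### Previous proofs

Chen [Ch] computed the homology in characteristic zero. Bianchi [Bi] proved that $4\,T_i(n)=0$ for odd $n$, using a Mayer–Vietoris decomposition of the family.

Callegaro and Salvetti [CS] combine Bianchi's sequence with the explicit bases of Callegaro and Marin [CM] for the twisted homology of Artin groups of type B. They compute Bockstein and transfer maps in these bases, and then exclude elements of order $4$ by a counting argument. Their stability theorem also rests on [CM]. The sequel [CS2] extends this method to superelliptic curves.

There is a second route to these groups. The total space of the family is a classifying space for the Artin group of type $D_n$ (see [CS2]). Goryunov [G] computed the integral cohomology of that group for all $n$. Weinstein [W] has recently rederived it, together with a stability theorem, by decomposing the Salvetti complex. This route also determines the groups for even $n$, at the cost of an explicit integral cochain computation.

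### What is new

The contribution of this paper is the proofs. They use none of the results just listed. They need no Artin group of type B or D, no explicit resolution, and no computation of Bockstein or transfer maps. Two observations make this possible.

* The exponent in Theorem A follows at once from the action of the centre of $B_n$. Once the exponent is known, the integral groups are determined by a calculation modulo $2$, where the monodromy is just a permutation action.
* Given Theorem A, all of Theorem B follows from a single surjectivity statement. That statement can be proved without computing any differential.

The individual tools are classical. The "centre kills" argument is standard [Br, III.8], and is familiar from the rational vanishing of odd-weight local systems on hyperelliptic moduli spaces. The description of the monodromy modulo $2$ goes back to Arnold [A]. The sequence (6) below is known [G, Bi, CS], and we include its short proof. The stratification in §4 is in the spirit of Fuks [F] and Segal [S].

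## 2. Classical input

Write $\operatorname{Conf}_m(U)$ for the space of $m$-element subsets of $U$. If $U$ is homeomorphic to an open disc, this space is a $K(B_m,1)$. Braid groups have finite classifying spaces, so the groups $T_i(n)$ are finitely generated.

### The representation

The segments joining consecutive branch points lift to a chain of simple closed curves in $\Sigma_n$. Their classes $v_1,\dots,v_{n-1}$ form a basis of $V_n$, and the standard generator $\sigma_j$ acts as the Dehn twist about the $j$th curve [FM, §§6.3, 9.4]. With suitable orientations,
$$\sigma_jv_{j-1}=v_{j-1}-v_j,\qquad \sigma_jv_{j+1}=v_{j+1}+v_j,$$
and $\sigma_j$ fixes the other basis vectors.

Setting $v_j=e_j-e_{j+1}$ identifies $V_n$ with the vectors of coordinate sum zero in $\mathbb Z^n$, where
$$\sigma_je_j=2e_j-e_{j+1},\qquad \sigma_je_{j+1}=e_j,\qquad \sigma_je_l=e_l\quad(l\ne j,j+1).\tag{1}$$

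### Constant coefficients

Let $p$ be a prime or $0$, and put $\mathbb F_0=\mathbb Q$.

**Theorem (Fuks [F], Cohen [Co]).** *Under juxtaposition of braids, $\bigoplus_{m,d\ge0}H_d(B_m;\mathbb F_p)$ is a free graded-commutative algebra (a polynomial algebra if $p=2$). One generator is the class $\xi\in H_0(B_1)$, and multiplication by $\xi$ is stabilization. The other generators have the following bidegrees $(m,d)$:*

* *for $p=2$: $(2^j,2^j-1)$ with $j\ge1$;*
* *for $p$ odd: $(2,1)$, together with $(2p^j,2p^j-2)$ and $(2p^j,2p^j-1)$ with $j\ge1$;*
* *for $p=0$: $(2,1)$.*

For Theorem A we need only the resulting series for $p=2$:
$$\beta(q,t):=\sum_{m,d}\dim H_d(B_m;\mathbb F_2)\,q^dt^m=\prod_{j\ge0}\frac1{1-q^{2^j-1}t^{2^j}}.\tag{2}$$

## 3. Proof of Theorem A

Throughout this section $n$ is odd.

**Step 1: the homology is killed by 2.** Let $\delta=\sigma_1\cdots\sigma_{n-1}$. By (1),
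$$\delta e_j=2e_1-e_{j+1}\qquad(\text{indices modulo }n).$$
On vectors of coordinate sum zero the terms $2e_1$ cancel, so $\delta$ acts on $V_n$ as minus the cyclic shift. Hence the full twist $\delta^n$, which is central in $B_n$, acts as $(-1)^n=-1$.

The action of a central element $g\in G$ on a $G$-module $V$ induces the identity on $H_*(G;V)$. Indeed, on a free resolution $F$ of $\mathbb Z$ by right modules, multiplication by $g$ is a $G$-linear chain map lifting the identity. It is therefore homotopic to the identity, and $fg\otimes v=f\otimes gv$ in $F\otimes_GV$.

It follows that $2\,T_i(n)=0$. The long exact sequence of $0\to V_n\xrightarrow{2}V_n\to V_n/2\to0$ now breaks into short exact sequences
$$0\to T_i(n)\to H_i(B_n;V_n/2)\to T_{i-1}(n)\to0.\tag{3}$$

**Step 2: reduction modulo 2.** Modulo $2$, the action (1) is the permutation action on $\mathbb F_2^n$, and $V_n/2$ is the subspace of coordinate sum zero. The invariant vector $e_1+\dots+e_n$ has coordinate sum $1$, since $n$ is odd. Thus
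$$\mathbb F_2^n\cong V_n/2\oplus\mathbb F_2\tag{4}$$
as $B_n$-modules.

Put $X_m=\operatorname{Conf}_m(\mathbb C)$ and $Y_m=\operatorname{Conf}_m(\mathbb C\setminus\{0\})$. The homology of $B_n$ with coefficients in $\mathbb F_2^n$ is the mod $2$ homology of the covering space $\{(P,x):x\in P\}$ of $X_n$. Translating $x$ to the origin identifies this space with $\mathbb C\times Y_{n-1}$. So (4) gives
$$H_i(Y_{n-1};\mathbb F_2)\cong H_i(B_n;V_n/2)\oplus H_i(B_n;\mathbb F_2).\tag{5}$$

**Step 3: the homology of $Y_m$.** Take coefficients in $\mathbb F_2$, and let $m\ge1$. The complement of $Y_m$ in $X_m$ consists of the configurations containing $0$. It is a closed submanifold of real codimension $2$, diffeomorphic to $Y_{m-1}$. By the Thom isomorphism, $H_{d+1}(X_m,Y_m)\cong H_{d-1}(Y_{m-1})$.

The map $H_*(Y_m)\to H_*(X_m)$ is surjective. Indeed, $Y_m$ contains the configuration space of an open half-plane, whose inclusion in $X_m$ is a homotopy equivalence. The sequence of the pair therefore gives
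$$0\to H_{d-1}(Y_{m-1})\to H_d(Y_m)\to H_d(X_m)\to0.\tag{6}$$
Since $X_0=Y_0$ is a point, we obtain
$$\sum_{m,d}\dim H_d(Y_m)\,q^dt^m=\frac{\beta}{1-qt}.\tag{7}$$

**Step 4: the series.** Write $[\ \cdot\ ]_{\rm odd}$ for the part of a series that is odd in $t$. By (3), (5) and (7),
$$(1+q)\sum_{n\text{ odd}}\sum_i\dim T_i(n)\,q^it^n=\left[\Big(\frac t{1-qt}-1\Big)\beta\right]_{\rm odd}.$$
By (2), $\beta=(1+t)\beta_0$ with $\beta_0$ even in $t$. The right-hand side is therefore
$$\left[\frac{t(1+t)(1+qt)}{1-q^2t^2}-1-t\right]_{\rm odd}\beta_0=\Big(\frac{t+qt^3}{1-q^2t^2}-t\Big)\beta_0=(1+q)\,\frac{qt^3}{1-q^2t^2}\,\beta_0 .$$
Dividing by $1+q$ leaves exactly the odd part of $\dfrac{qt^3}{1-q^2t^2}\,\beta$. This proves Theorem A. $\square$

For example, $n=7$ gives $q+q^2+2q^3+2q^4+q^5$, in agreement with the machine computation in [CS, Table 1].

## 4. Proof of Theorem B

Put $\lambda_p=p/(p-1)$ for a prime $p$, and $\lambda_0=1$. Thus $1\le\lambda_p\le2$.

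**Lemma.** *Let $p$ be a prime or $0$, and let $i\ge0$. If $n>\lambda_p i+2$, the cokernel of $T_i(n-1)\to T_i(n)$ is finite, and its order is prime to $p$ when $p>0$.*

*Proof.* Write $\lambda=\lambda_p$.

**(a) Constant coefficients.** By the theorem of Fuks and Cohen, $H_d(B_m,B_{m-1};\mathbb F_p)$ has a basis consisting of the monomials of bidegree $(m,d)$ that do not involve $\xi$. For $m=0$ we interpret this group as the homology of a point.

Every generator other than $\xi$ satisfies $m\le\lambda d$, except the generator of bidegree $(2,1)$ when $p\ne2$. That generator occurs at most once in a monomial, and has $m-\lambda d=2-\lambda\ge0$. Hence
$$H_d(B_m,B_{m-1};\mathbb F_p)=0\qquad\text{if }m>\lambda(d-1)+2.\tag{8}$$

**(b) The family of curves.** As our disc we take the half-plane $U_n=\{w\in\mathbb C:\operatorname{Re}w<n+1\}$. After rescaling $y$ by a constant, the family is
$$E_n=\Big\{(P,z,y)\in\operatorname{Conf}_n(U_n)\times U_n\times\mathbb C:\ y^2=\prod_{x\in P}(x-z)\Big\}.$$
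It is a bundle over $\operatorname{Conf}_n(U_n)$ with fibre $\Sigma_n$. It has a section, with image $S_n$, given by
$$z=\min_{x\in P}\operatorname{Re}x-1,\qquad y=\prod_{x\in P}\sqrt{x-z}.$$
Square roots have positive real part unless stated otherwise. Stabilization is the bundle map
$$\iota:E_{n-1}\to E_n,\qquad (P,z,y)\mapsto\big(P\cup\{n\},\,z,\,y\sqrt{n-z}\big),$$
and it takes $S_{n-1}$ into $S_n$.

The reduced homology of the fibre is $V_n$, concentrated in degree $1$. So the relative Serre spectral sequence has one row, and gives $H_{i+1}(E_n,S_n)\cong T_i(n)$. Since $S_n$ is a retract of $E_n$, we get
$$H_{i+1}(E_n)\cong H_{i+1}(B_n)\oplus T_i(n),\tag{9}$$
compatibly with stabilization.

The maps $w\mapsto aw+b$ with $a>0$ that preserve $U_n$ act simply transitively on $U_n$. They also act on $E_n$, multiplying $y$ by $a^{n/2}$. Hence $E_n\cong U_n\times M_n$, where
$$M_n=\Big\{(P,y)\in \operatorname{Conf}_n(U_n)\times\mathbb C:\ y^2=\prod_{x\in P}x\Big\}$$
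is the slice $z=0$. The map $\iota$ embeds $M_{n-1}$ in $M_n$.

By (9), the cokernel in the lemma is isomorphic to a subgroup of the finitely generated group $H_{i+1}(M_n,M_{n-1};\mathbb Z)$. By the universal coefficient theorem, it suffices to prove
$$H_{i+1}(M_n,M_{n-1};\mathbb F_p)=0.\tag{10}$$

**(c) Counting points on a ray.** Let $\rho=(-\infty,0]$. For $0\le k\le n$, let $Z_n^k\subset M_n$ be the set where exactly $k$ points of $P$ lie on $\rho$. The union $M_n^{k}=Z_n^0\cup\dots\cup Z_n^k$ is open in $M_n$, and $Z_n^k$ is closed in $M_n^k$. Put $M_n^{-1}=\varnothing$.

The open stratum $Z_n^0$ consists of two copies of $\operatorname{Conf}_n(U_n\setminus\rho)$, given by $y=\pm\prod_{x\in P}\sqrt x$.

Now let $k\ge1$. At a point of $Z_n^k$, label the points on the ray $x_k<\dots<x_1\le0$, and call the others $x_{k+1},\dots,x_n$. Only $x_1$ can be zero. Near this point, choose $\sqrt{x_j}$ with positive imaginary part for $2\le j\le k$, and with positive real part for $j>k$. Put
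$$u=y\Big/\prod_{j\ge2}\sqrt{x_j}.$$
The equation of $M_n$ becomes $x_1=u^2$. Thus $u,x_2,\dots,x_n$ are local complex coordinates on $M_n$, in which $Z_n^k$ is cut out by
$$\operatorname{Re}u=\operatorname{Im}x_2=\dots=\operatorname{Im}x_k=0.\tag{11}$$
These $k$ functions do not depend on the ordering of $x_{k+1},\dots,x_n$. So $Z_n^k$ is a submanifold of codimension $k$ with trivialized normal bundle. On it, $(u,x_2,\dots,x_k)$ ranges over the open cell defined by $\operatorname{Re}u=0$ and $x_k<\dots<x_2<u^2$. Therefore
$$Z_n^k\cong\mathbb R^k\times\operatorname{Conf}_{n-k}(U_n\setminus\rho).$$
The slit half-plane $U_n\setminus\rho$ is an open disc, so this space is a $K(B_{n-k},1)$.

**(d) Comparison.** Take coefficients in $\mathbb F_p$. The map $\iota$ adds a point off the ray, so it preserves $k$. It also preserves the functions in (11). By naturality of the Thom isomorphism, the map
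$$H_*(M_{n-1}^{k},M_{n-1}^{k-1})\to H_*(M_n^{k},M_n^{k-1})$$
is the ordinary stabilization map $H_{*-k}(B_{n-k-1})\to H_{*-k}(B_{n-k})$. For $k=0$ there are two copies of this map, and for $k=n$ the source is zero.

These maps are injective. So if we filter the singular chain complex of $(M_n,M_{n-1})$ by the sets $M_n^k$, the homology of the $k$th quotient in degree $i+1$ consists of one or two copies of
$$H_{i+1-k}(B_{n-k},B_{n-k-1};\mathbb F_p).$$
Since $\lambda\ge1$, we have $n-k>\lambda i+2-k\ge\lambda(i-k)+2$. All these groups therefore vanish by (8). The filtration is finite, so (10) follows. $\square$

**Proof of Theorem B (1) and (3).** Since $\lambda_p\le2$ for every $p$, the lemma shows that $T_i(n)\to T_i(n+1)$ is surjective whenever $n+1>2i+2$. This is the range $i\le\frac n2-1$.

The series of Theorem A equals $R(q,t)/(1-t)$, where
$$R(q,t)=\frac{qt^3}{1-q^2t^2}\prod_{j\ge1}\frac1{1-q^{2^j-1}t^{2^j}}.$$
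Every monomial $q^it^m$ in $R$ has $m\le2i+1$. Hence, for all odd $n\ge2i+1$, the dimension of $T_i(n)$ is the coefficient of $q^i$ in $R(q,1)$. In the sequence of surjections
$$T_i(2i+3)\to T_i(2i+4)\to T_i(2i+5)\to\cdots,$$
the terms with odd argument thus have the same finite order. So all the maps are bijective. As $n\ge2i+3$ is equivalent to $i<\frac n2-1$, this proves (1). It also shows that the stable groups are $\mathbb F_2$-vector spaces with Poincaré series $R(q,1)$, which is (3).

**Proof of Theorem B (2).** For even $n$, the group $T_i(n-1)$ is a finite $2$-group by Theorem A. The lemma with $p=0$ then shows that $T_i(n)$ is finite if $n>i+2$. The lemma with $p$ odd shows that $T_i(n)$ has no $p$-torsion if $n>\frac{pi}{p-1}+2$. The last assertion follows because $\frac p{p-1}\le\frac32$ for every odd prime $p$. $\square$

## References

[A] V. I. Arnold, *A remark on the branching of hyperelliptic integrals as functions of the parameters*, Funct. Anal. Appl. 2 (1968).

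[Bi] A. Bianchi, *Braid groups, mapping class groups and their homology with twisted coefficients*, arXiv:1901.08028.

[Br] K. S. Brown, *Cohomology of Groups*, Graduate Texts in Mathematics 87, Springer, 1982.

[Ch] W. Chen, *Homology of braid groups, the Burau representation, and $\mathbb F_q$-points on superelliptic curves*, arXiv:1506.02189.

[CM] F. Callegaro and I. Marin, *Homology computations for complex braid groups*, J. Eur. Math. Soc. 16 (2014), 103–164.

[Co] F. R. Cohen, *The homology of $\mathcal C_{n+1}$-spaces, $n\ge0$*, in *The Homology of Iterated Loop Spaces*, Lecture Notes in Mathematics 533, Springer, 1976; see §3 and the Appendix.

[CS] F. Callegaro and M. Salvetti, *Homology of the family of hyperelliptic curves*, arXiv:1708.00207.

[CS2] F. Callegaro and M. Salvetti, *Families of superelliptic curves, complex braid groups and generalized Dehn twists*, arXiv:1805.11968.

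[F] D. B. Fuks, *Cohomologies of the group COS mod 2*, Funct. Anal. Appl. 4 (1970), 143–151.

[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[G] V. V. Goryunov, *Cohomology of braid groups of the series C and D*, Trudy Moskov. Mat. Obshch. 42 (1981).

[S] G. Segal, *The topology of spaces of rational functions*, Acta Math. 143 (1979), 39–72.

[W] F. V. Weinstein, *Integral cohomology of classical Artin groups: spherical types $A,C,D$ and affine types $\widetilde B,\widetilde C,\widetilde D$*, arXiv:2609.15419.
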